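\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}

\title{Amenability of mapping class groups of minimal subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mapping class group of a subshift consists of its self flow equivalences, taken up to isotopy. Boyle and Chuysurichay asked whether low complexity restricts this group. For a minimal subshift, we prove that the stabilizer of an ergodic measure is amenable whenever that measure vanishes on the asymptotic points, with no assumption on the complexity. If there are only finitely many ergodic measures, it follows that the whole group is amenable. A second argument, based on counting words, gives amenability for strictly ergodic subshifts of zero entropy whose word frequencies converge quickly relative to their complexity.
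\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\sigma)$ be a subshift, that is, a closed shift invariant set of two sided sequences over a finite alphabet, and let $p_X(n)$ be the number of its words of length $n$. The \emph{mapping class group} $\M(X)$ is the group of isotopy classes of orientation preserving homeomorphisms of the suspension of $X$. Boyle and Chuysurichay~\cite{BC} showed that this group is large for nontrivial irreducible shifts of finite type, and asked~\cite[Question 3.9]{BC} whether it is necessarily more constrained for subshifts of low complexity. Schmieding and Yang~\cite{SY} answered this in two cases. For a primitive aperiodic substitution, $\M(X)$ is an extension of $\Z$ by a finite group. For a minimal subshift with $\liminf p_X(n)/n<\infty$ and no nonzero infinitesimal coinvariants, it is virtually abelian.

Both results use that there are only finitely many classes of asymptotic orbits. Our main result only requires these orbits to be negligible. Call $x\in X$ an \emph{asymptotic point} if some other point of $X$ coincides with $x$ on a left half line or on a right half line. The group $\M(X)$ permutes the ergodic measures of $X$ (see Section~\ref{sec:measures}), and we write $\M(X,\mu)$ for the stabilizer of $\mu$.

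\begin{theorem}\label{thm:main}
Let $X$ be an infinite minimal subshift and let $\mu$ be an ergodic measure for which the asymptotic points form a null set. Then $\M(X,\mu)$ is amenable. In particular, if $X$ has finitely many ergodic measures and at least one of them has this property, then $\M(X)$ is amenable.
\end{theorem}

The theorem does not assume that $X$ has zero topological entropy. It applies to all minimal subshifts of finite topological rank, since these have finitely many ergodic measures and, by Espinoza and Maass~\cite{EM}, finitely many asymptotic classes. It also applies to regular Toeplitz subshifts and, more generally, to regular almost automorphic subshifts, where asymptotic points lie in the singular fibers over the maximal equicontinuous factor. Neither class obeys a polynomial bound on the complexity. The hypothesis on $\mu$ is a two sided form of the finitary determinism studied by Kalikow, Katznelson, and Weiss~\cite{KKW}.

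Our second result places no restriction on the asymptotic points, and instead compares two rates. Set
$$
h_X(n)=\sup_{k\geq n}\frac{\log p_X(k)}{k},
$$
which decreases to the topological entropy of $X$. When $\mu$ is the only invariant probability measure on $X$, the \emph{discrepancy} of a word $w$ is
$$
d_w(n)=\max_{x\in X}\ \max_{k\leq n}\ \Bigl|\#\{0\leq i<k\colon \sigma^ix\in[w]\}-k\mu([w])\Bigr|.
$$

\begin{theorem}\label{thm:counting}
Let $X$ be an infinite, minimal, uniquely ergodic subshift of zero entropy. If
$$
\lim_{n\to\infty}d_w(n)\,h_X(n)=0
$$
for every word $w$, then $\M(X)$ is amenable. In particular, this holds if there are $\beta,\gamma\geq0$ with $\beta+\gamma<1$ such that $\log p_X(n)=O(n^\beta)$ and $d_w(n)=O(n^\gamma)$ for every $w$.
\end{theorem}

The closest earlier work at these growth rates concerns the automorphism group, whose quotient by the shift embeds in $\M(X)$. Cyr and Kra~\cite{CK} proved that it is amenable when $X$ is minimal and $\log p_X(n)=o(n^\beta)$ for some $\beta<1/2$. Frisch and Tamuz~\cite{FT} proved that it is sofic when $X$ is minimal and has zero entropy. We use an idea from each paper. From~\cite{CK} we take the observation that a block code preserving a word with long forced extensions permutes the return words to it. From~\cite{FT} we take the use of counting measures on words, which block codes nearly preserve in zero entropy.

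The additional difficulty for mapping classes is that they change the lengths of words, possibly by unbounded amounts. We therefore let $\M(X)$ act on isotopy classes of partitioned cross sections, where length plays no role and all stabilizers are finite. Each theorem then follows from a construction of almost invariant measures for this action.

Our results fall short of the natural general statement. We do not know whether $\M(X)$ is amenable for every minimal subshift of zero entropy, even when $X$ is uniquely ergodic.

\section{Background and notation}

\subsection{Subshifts and their suspensions}
Throughout, $X\subseteq\A^{\Z}$ is an infinite minimal subshift and $\CL_n(X)$ is its set of words of length $n$. For such a word $w$, we write $[w]$ for the set of $x\in X$ with $x_0\dots x_{n-1}=w$.

The \emph{suspension} $\Omega$ is the quotient of $X\times\R$ by the identification $(x,t+1)\sim(\sigma x,t)$. We regard $X$ as the subset $X\times\{0\}$, and write $z\mapsto z+s$ for the suspension flow. This flow is free and minimal, and its orbits are the path components of $\Omega$.

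We view $z=(x,t)$ as a tiling of $\R$ in which the tile $[i-t,i+1-t)$ carries the label $x_i$. Two points \emph{agree on} a compact interval $I$ if they have the same labeled tiles meeting $I$. Put
$$
U(z,I)=\{z'\in\Omega\colon z'\text{ agrees with }z\text{ on }I\}.
$$
This is a translate of a cylinder set, and $U(z,I)+s=U(z+s,I-s)$.

\subsection{Mapping classes and flow codes}
A \emph{flow equivalence} is a homeomorphism $f$ of $\Omega$ preserving the orientation of orbits. The equation
$$
f(z+t)=f(z)+\alpha_f(z,t)
$$
defines a continuous cocycle $\alpha_f$, and each $\alpha_f(z,\cdot)$ is an increasing homeomorphism of $\R$. The group $\M(X)$ is the quotient of the group of flow equivalences by those isotopic to the identity. A conjugacy between the first return maps to two nonempty clopen subsets of $X$ extends to a flow equivalence that is affine between consecutive returns. Such an extension is called a \emph{flow code}, and its inverse is again a flow code.

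We use the following two results.
\begin{enumerate}
\item[(F1)] Every flow equivalence is isotopic to a flow code (Parry and Sullivan~\cite{PS}; see~\cite[Theorem 4.1]{BCE}).
\item[(F2)] For minimal $X$, the following are equivalent for a flow equivalence $f$: it is isotopic to the identity; it maps each orbit to itself; it has the form $f(z)=z+\xi(z)$ with $\xi$ continuous (see~\cite[Sections 2 and 3]{SY}, which rely on~\cite{BCE,Kw}).
\end{enumerate}

Let $f$ be a flow code. The return times and each coordinate of the underlying conjugacy are locally constant. Hence there is an integer $R\geq1$, called a \emph{range} for $f$, such that if $z$ and $z'$ agree on $[-R,R]$, then $f(z)$ and $f(z')$ agree on $\{0\}$ and $\alpha_f(z,t)=\alpha_f(z',t)$ for $0\leq t\leq1$. Applying this to $z+s$ and $z'+s$ for every $s\in[a,b]$ gives:

\begin{lemma}\label{lem:local}
Let $f$ be a flow code with range $R$ and let $a\leq0\leq b$. If $z$ and $z'$ agree on $[a-R,b+R]$, then $\alpha_f(z,\cdot)=\alpha_f(z',\cdot)$ on $[a,b]$, and $f(z)$ and $f(z')$ agree on $[\alpha_f(z,a),\alpha_f(z,b)]$.
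\end{lemma}

\subsection{Averaging the time change}\label{sec:averaging}
Given a flow equivalence $f$ and an integer $L\geq1$, write $\Lambda=\max_z\alpha_f(z,1)$ and define
$$
A(z,t)=\frac1L\int_t^{t+L}\alpha_f(z,u)\,du,\qquad J(z)=\frac{\alpha_f(z,L)}{L},\qquad \Phi(z)=f(z)+A(z,0).
$$
The cocycle identity yields
\begin{equation}\label{eq:derivative}
\frac{\partial A}{\partial t}(z,t)=J(z+t),\qquad 0<J\leq\Lambda,\qquad 0\leq A(z,t)-\alpha_f(z,t)\leq\Lambda L,
\end{equation}
as well as
\begin{equation}\label{eq:translate}
A(z+s,t)=A(z,s+t)-\alpha_f(z,s),\qquad \Phi(z+t)=f(z)+A(z,t).
\end{equation}
Thus $\Phi$ is a flow equivalence, it permutes the orbits in the same way as $f$, and its derivative along orbits is $J$.

\subsection{The action on ergodic measures}\label{sec:measures}
Let $\mu$ be an ergodic measure on $X$ and let $\lambda$ be the corresponding flow invariant probability measure on $\Omega$. The flow run at speed $1/J$ preserves $J\lambda$, and $\Phi$ conjugates this flow to the original one. So $\Phi_*(J\lambda)$ is invariant and ergodic, and after normalization it corresponds to an ergodic measure $f_*\mu$ on $X$. An ergodic measure is determined by the invariant Borel sets to which it gives full measure. Therefore $f_*\mu$ depends only on how $f$ permutes orbits, and we obtain an action of $\M(X)$.

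Set $m(f)=\int\alpha_f(z,1)\,d\lambda$, which also equals $\int J\,d\lambda$. The quantities $\alpha_f(z,t)$ and $\int_0^t\alpha_f(z+u,1)\,du$ differ by at most $\Lambda$. By the ergodic theorem,
\begin{equation}\label{eq:ergodic}
\alpha_f(z,t)/t\longrightarrow m(f)\quad\text{as }t\to\infty,
\end{equation}
both in $L^1(\lambda)$ and on an invariant set of full measure. By (F2), $m(f)$ depends only on the class of $f$. Since $\alpha_{fg}(z,t)=\alpha_f(g(z),\alpha_g(z,t))$, it follows that $m$ restricts to a homomorphism from $\M(X,\mu)$ to the positive reals. Denote its kernel by $\M_1(X,\mu)$. If the class of $f$ lies in this kernel, then
\begin{equation}\label{eq:pushforward}
\Phi_*(J\lambda)=\lambda.
\end{equation}

\subsection{A criterion for amenability}
We use Reiter's criterion in the following standard form.

\begin{lemma}\label{lem:reiter}
Let a group $G$ act on a set $\CS$ with finite stabilizers. Suppose that for each finite $F\subseteq G$ and $\varepsilon>0$ there is a countably supported probability measure $\nu$ on $\CS$ with
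$$
\nu(fS)\geq\nu(S)-\varepsilon\quad\text{for all }f\in F\text{ and }S\subseteq\CS.
$$
Then $G$ is amenable.
\end{lemma}

\begin{proof}
Taking complements shows that $\|f\nu-\nu\|_1\leq2\varepsilon$. Choose one point $s_i$ in each orbit, with stabilizer $G_i$, and put $\tilde\nu(g)=\sum_i\nu(\{gs_i\})/|G_i|$. Then $\tilde\nu$ is a probability measure on $G$ and $\|f\tilde\nu-\tilde\nu\|_1\leq\|f\nu-\nu\|_1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The first three steps apply to every infinite minimal subshift, and we use them again in Section~\ref{sec:counting}. The measure $\mu$ enters in Step 4.

\subsection*{Step 1: an action with finite stabilizers}
A \emph{marked section} is a pair $(U,\CP)$ with the following properties. The set $U\subseteq\Omega$ is closed, and every orbit visits it at a closed discrete set of times that is unbounded above and below. Moreover, $\CP$ is a finite partition of $U$, and each point of $U$ is determined by its two sided $\CP$-itinerary under the first return map.

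A flow equivalence preserves the order of visits along orbits, and so it sends marked sections to marked sections. Identify two marked sections if a flow equivalence isotopic to the identity sends one to the other, and let $\CS$ be the set of resulting classes. Then $\M(X)$ acts on $\CS$. Translating a marked section by the flow does not change its class.

\begin{lemma}\label{lem:finite}
Every stabilizer for the action of $\M(X)$ on $\CS$ is finite.
\end{lemma}

\begin{proof}
A mapping class fixing the class of $(U,\CP)$ has a representative that maps $U$ onto itself and permutes the atoms of $\CP$. Suppose two such representatives $f$ and $g$ induce the same permutation. Then $g^{-1}f$ commutes with the first return map and preserves each atom. It therefore preserves itineraries and fixes $U$ pointwise. Every orbit meets $U$, so $g^{-1}f$ is isotopic to the identity by (F2). Hence the stabilizer has at most $|\CP|!$ elements.
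\end{proof}

\subsection*{Step 2: the marked section of an interval}
Let $U=U(z,I)$, where $0\in I$. Declare two points of $U$ equivalent if they have the same first return time $r$ to $U$ and agree on $[0,r]$, and let $\CP_U$ be the resulting partition. By minimality the return times are bounded integers, so $\CP_U$ is finite. An itinerary specifies the entire tiling, so $(U,\CP_U)$ is a marked section.

Two points of $U$ with the same return time $r$ agree on both $I$ and $I+r$. Consequently, for $\tau\in I$, they agree on $[0,r]$ if and only if they agree on $[\tau,\tau+r]$. This shows that $(U+\tau,\CP_{U+\tau})$ is the translate of $(U,\CP_U)$ by $\tau$.

For any compact interval $I$, we may thus define $\theta(z,I)\in\CS$ to be the class of $(V,\CP_V)$, where $V=U(z,I)+\tau$ and $\tau$ is any point of $I$. This class depends only on the word spelled by the tiles of $z$ meeting $I$. In particular, $\theta$ is measurable, takes countably many values, and satisfies
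\begin{equation}\label{eq:theta}
\theta(z+s,I-s)=\theta(z,I).
\end{equation}

\subsection*{Step 3: equivariance on rigid intervals}
For an integer $D\geq1$, say that $(z,[a,b])$ is \emph{$D$-rigid} if $b-a\geq2D$ and
$$
U(z,[a+D,b-D])=U(z,[a-D,b+D]).
$$

\begin{lemma}\label{lem:transport}
Let $f$ be a flow code and let $K>0$. The following holds for all sufficiently large $D$. Suppose that $I=[a,b]$, that $(z,I)$ is $D$-rigid, and that $I'=[a',b']$ satisfies
$$
|a'-\alpha_f(z,a)|\leq K,\qquad |b'-\alpha_f(z,b)|\leq K.
$$
Then $\theta(f(z),I')=f\cdot\theta(z,I)$. If in addition $0\in[a+D,b-D]$, then
$$
f(U(z,I))=U(f(z),I').
$$
\end{lemma}

\begin{proof}
Let $R$ be a range for both $f$ and $f^{-1}$, let $c=\min_z\alpha_f(z,1)>0$, and suppose that $c(D-R)\geq K+R$. By~\eqref{eq:theta}, we may move $z$ along its orbit so that $0\in[a+D,b-D]$. Write $\alpha=\alpha_f(z,\cdot)$, $U=U(z,I)$, and $U'=U(f(z),I')$. The choice of $D$ gives
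\begin{equation}\label{eq:sandwich}
[\alpha(a+D)-R,\ \alpha(b-D)+R]\subseteq I'\subseteq[\alpha(a-D+R),\ \alpha(b+D-R)].
\end{equation}

By rigidity, each point of $U$ agrees with $z$ on $[a-D,b+D]$. Lemma~\ref{lem:local} and the second inclusion in~\eqref{eq:sandwich} show that $f(U)\subseteq U'$. Next apply Lemma~\ref{lem:local} to $f^{-1}$, using the first inclusion. Each point of $f^{-1}(U')$ agrees with $z$ on $[a+D,b-D]$, and so lies in $U$ by rigidity. Hence $f(U)=U'$.

It remains to compare the partitions. Let $z_1,z_2$ lie in the same atom of $\CP_U$, with return time $r$. They agree on $[0,r]$, on $I$, and on $I+r$. Since $[-R,R]\subseteq I$, they agree on $[-R,r+R]$. By Lemma~\ref{lem:local}, the numbers $\alpha_f(z_1,r)$ and $\alpha_f(z_2,r)$ have a common value $r'$, and $f(z_1)$ and $f(z_2)$ agree on $[0,r']$. Since $f(U)=U'$, both of these points first return to $U'$ at time $r'$. They therefore lie in the same atom of $\CP_{U'}$.

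By~\eqref{eq:sandwich} we also have $[-R,R]\subseteq I'$, so the same reasoning applies to $f^{-1}$. Thus $f$ sends $(U,\CP_U)$ to $(U',\CP_{U'})$.
\end{proof}

Taking $K=\Lambda L$ and using~\eqref{eq:derivative}, we obtain the following. Given a flow code $f$ and an integer $L$, for all large $D$ and every $D$-rigid pair $(z,[a,b])$,
\begin{equation}\label{eq:equivariant}
\theta\bigl(f(z),[A(z,a),A(z,b)]\bigr)=f\cdot\theta(z,[a,b]).
\end{equation}

\subsection*{Step 4: most long intervals are rigid}
Now let $\mu$ be as in Theorem~\ref{thm:main}. Let $Q_N$ be the product of $\lambda$ with normalized Lebesgue measure on $[0,N]$, viewed as a probability measure on $\Omega\times\R$. We claim that for each $D$,
\begin{equation}\label{eq:rigid}
\lim_{N\to\infty}Q_N\bigl(\{(z,t)\colon (z,[0,t])\text{ is $D$-rigid}\}\bigr)=1.
\end{equation}

If the orbit of $z$ contains no asymptotic point, then the compact sets $U(z,[-n,0])$ decrease to $\{z\}$, as do the sets $U(z,[0,n])$. The set $U(z,[-2D,2D])$ is a relatively open neighborhood of $z$ in $U(z,\{0\})$. So for $\lambda$-almost every $z$ there is a least integer $n(z)\geq0$ such that
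$$
U(z,[-n(z),0])\cup U(z,[0,n(z)])\subseteq U(z,[-2D,2D]).
$$
The pair $(z,[0,t])$ is $D$-rigid provided that
$$
t-2D\geq\max\{n(z+D),\,n(z+t-D)\}.
$$
For each fixed $t$, both $z+D$ and $z+t-D$ have distribution $\lambda$. This inequality therefore fails on a set of measure at most $2\lambda(\{z\colon n(z)>t-2D\})$, which tends to $0$ as $t\to\infty$. Averaging over $t\in[0,N]$ proves~\eqref{eq:rigid}.

\subsection*{Step 5: almost invariant measures}
Let $\nu_N$ be the image of $Q_N$ under the map $\Theta(z,t)=\theta(z,[0,t])$. Fix $\varepsilon>0$ and a flow code $f$ whose class lies in $\M_1(X,\mu)$. By~\eqref{eq:ergodic}, we can choose $L$ so large that
$$
(2\Lambda+1)\|J-1\|_{L^1(\lambda)}<\varepsilon.
$$
Then choose $D$ for which~\eqref{eq:equivariant} holds. Define a homeomorphism of $\Omega\times\R$ by
$$
\Psi(z,t)=\Bigl(\Phi(z),\ \int_0^tJ(z+u)\,du\Bigr)=\bigl(f(z)+A(z,0),\ A(z,t)-A(z,0)\bigr).
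$$
By~\eqref{eq:theta} and~\eqref{eq:equivariant}, we have $\Theta(\Psi(z,t))=f\cdot\Theta(z,t)$ whenever $(z,[0,t])$ is $D$-rigid.

Let $E\subseteq\Omega\times[0,N]$ be Borel. Changing variables first in $t$, and then in $z$ by~\eqref{eq:pushforward}, gives
$$
(\lambda\times\mathrm{Leb})(\Psi E)=\int_EJ(z)J(z+t)\,d\lambda\,dt.
$$
Since $|J(z)J(z+t)-1|\leq\Lambda|J(z+t)-1|+|J(z)-1|$, this is at least
$$
N\,Q_N(E)-N(\Lambda+1)\|J-1\|_{L^1(\lambda)}.
$$
The part of $\Psi(\Omega\times[0,N])$ lying outside $\Omega\times[0,N]$ has measure
$$
\int J(z)\Bigl(\int_0^N(J(z+u)-1)\,du\Bigr)^{+}d\lambda\leq N\Lambda\|J-1\|_{L^1(\lambda)}.
$$
Together these estimates show that $Q_N(\Psi E)\geq Q_N(E)-\varepsilon$ for every $N$.

Given $S\subseteq\CS$, let $E$ consist of those $(z,t)\in\Omega\times[0,N]$ for which $\Theta(z,t)\in S$ and $(z,[0,t])$ is $D$-rigid. Then $\Psi E\subseteq\Theta^{-1}(fS)$. By~\eqref{eq:rigid}, for all large $N$ and all $S$,
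$$
\nu_N(fS)\geq Q_N(E)-\varepsilon\geq\nu_N(S)-2\varepsilon.
$$

The measures $\nu_N$ do not depend on $f$, so by (F1) a single $N$ serves for any finite subset of $\M_1(X,\mu)$. Lemmas~\ref{lem:reiter} and~\ref{lem:finite} show that $\M_1(X,\mu)$ is amenable. The quotient $\M(X,\mu)/\M_1(X,\mu)$ is abelian, and hence $\M(X,\mu)$ is amenable. When $X$ has finitely many ergodic measures, this subgroup has finite index in $\M(X)$. Theorem~\ref{thm:main} follows. \hfill$\square$

\section{Subshifts with small discrepancy}\label{sec:counting}

\subsection{Distortion of time}
The \emph{distortion} of a flow code $f$ is
$$
\Delta_f(n)=\sup\{|\alpha_f(z,t)-t|\colon z\in\Omega,\ 0\leq t\leq n\}.
$$
We derive Theorem~\ref{thm:counting} from a statement that makes no reference to invariant measures.

\begin{proposition}\label{prop:distortion}
Let $X$ be an infinite minimal subshift of zero entropy. Suppose that every element of a subgroup $G\leq\M(X)$ is represented by a flow code $f$ with $\Delta_f(n)h_X(n)\to0$. Then $G$ is amenable.
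\end{proposition}

Classes induced by automorphisms of $X$ have distortion zero, and so always satisfy this condition. For Theorem~\ref{thm:counting} we must allow unbounded distortion.

\begin{proof}[Proof of Theorem~\ref{thm:counting}, assuming Proposition~\ref{prop:distortion}]
By unique ergodicity, $\M(X)=\M(X,\mu)$, so it suffices to show that $\M_1(X,\mu)$ is amenable. Let $f$ be a flow code representing an element of this group.

The function $\varphi(x)=\alpha_f(x,1)$ is locally constant on $X$, and its Birkhoff sums are the numbers $\alpha_f(x,k)$. By~\eqref{eq:ergodic}, its $\mu$-mean is $1$. Write $\varphi$ as a linear combination of shifted indicator functions of cylinders $[w_1],\dots,[w_r]$. Moving the endpoints of an orbit segment to nearby points of $X$ changes the segment's length and the length of its image by bounded amounts. Hence
$$
\Delta_f(n)\leq C\bigl(1+d_{w_1}(n)+\dots+d_{w_r}(n)\bigr)
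$$
for some constant $C$. Thus $\Delta_f(n)h_X(n)\to0$, and the proposition applies. For the last assertion of the theorem, note that $\log p_X(n)=O(n^\beta)$ gives $h_X(n)=O(n^{\beta-1})$.
\end{proof}

\subsection{The measures on patches}
When asymptotic points have positive measure, the argument of Step 4 is unavailable. We instead give all words of the same length equal weight, and discount long words exponentially. Zero entropy lets the discount rate tend to zero, which makes most words rigid. The bound on the distortion ensures that a flow code barely changes the weights.

A \emph{patch} is a triple $(w,a,b)$ with $w\in\CL_n(X)$ for some $n\geq2$, with $a\in[0,1)$, and with $b\in[n-1,n)$. Suppose $I$ has length at least $1$. The pair $(z,I)$ determines a patch: $w$ is the word spelled by the tiles meeting $I$, and $a,b$ are the endpoints of $I$ measured from the start of the first such tile. For $x\in[w]$, the pair $(x,[a,b])$ has patch $(w,a,b)$. Since $\theta(z,I)$ depends only on the patch, we regard $\theta$ as a function on the set $\Pi$ of patches.

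For $N\geq1$, put $\eta=2h_X(N)$. Let $P_N$ be the probability measure on $\Pi$ with density proportional to
$$
e^{-\eta(b-a)}
$$
with respect to counting measure in $w$ and Lebesgue measure in $(a,b)$. The normalizing constant is finite because $p_X(n)\leq e^{\eta n/2}$ for $n\geq N$. Zero entropy means that $\eta\to0$ as $N\to\infty$.

\subsection{Counting rigid words}
Call a word of length $n\geq2D+2$ \emph{$D$-rigid} if its central subword of length $n-2D$ is the central subword of exactly one word in $\CL_{n+2D}(X)$. Any pair $(z,I)$ whose patch has a $D$-rigid word is itself $D$-rigid. Let $\Pi_{D,N}$ be the set of patches whose word is $D$-rigid and has length at most $N$.

\begin{lemma}\label{lem:count}
If $X$ has zero entropy, then $P_N(\Pi_{D,N})\to1$ as $N\to\infty$, for each fixed $D$.
\end{lemma}

\begin{proof}
Let $Z=\sum_{n\geq0}p_X(n)e^{-\eta n}$, where $p_X(0)=1$. Then $Z\geq1/\eta$, so $Z\to\infty$. A patch whose word has length $n$ satisfies $n-2<b-a<n$. For large $N$, the normalizing constant is therefore at least $Z/2$, and the patches with a given word of length $n$ have total probability at most $4e^{-\eta n}/Z$. We bound the contributions of three kinds of words.

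The finitely many words of length less than $2D+2$ contribute $O(1/Z)$.

The words of length greater than $N$ contribute at most
$$
\frac4Z\sum_{n>N}e^{-\eta n/2}\leq 8e^{-\eta N/2}\leq\frac{8}{p_X(N)}.
$$
This tends to $0$ because $X$ is infinite.

Finally, let $n\geq2D+2$. Each word of length $n-2D$ is central in at least one word of length $n+2D$. So at most $p_X(n+2D)-p_X(n-2D)$ of them are central in more than one, and each of these is central in at most $|\A|^{2D}$ words of length $n$. The words of length at least $2D+2$ that are not $D$-rigid thus contribute at most
$$
\frac{4|\A|^{2D}}{Z}\sum_{n\geq2D}\bigl(p_X(n+2D)-p_X(n-2D)\bigr)e^{-\eta n}\leq4|\A|^{2D}\bigl(e^{2D\eta}-e^{-2D\eta}\bigr),
$$
which also tends to $0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:distortion}}
Fix $0<\varepsilon<1/4$ and a flow code $f$ with $\Delta_f(n)h_X(n)\to0$. Since $nh_X(n)\geq\log p_X(n)\to\infty$, we have $\Delta_f(n)=o(n)$. We can therefore choose $L$ such that $|J-1|\leq\varepsilon$ on all of $\Omega$. Let $R$ be a range for $f$, and choose $D\geq R+L+1$ for which Lemma~\ref{lem:transport} holds with $K=\Lambda L$.

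\subsubsection*{The induced map on patches}
For $(w,a,b)\in\Pi_{D,N}$, choose $x\in[w]$ and let $T(w,a,b)$ be the patch of
$$
\bigl(f(x),[A(x,a),A(x,b)]\bigr).
$$
This interval has length at least $2D(1-\varepsilon)\geq1$. By rigidity, all points of $[w]$ agree on $[a-D,b+D]$, which contains $[-R,b+L+R]$. Lemma~\ref{lem:local} then shows that $T(w,a,b)$ does not depend on $x$. By~\eqref{eq:translate}, it can equally be computed from any pair $(z,I)$ with patch $(w,a,b)$, as the patch of $(f(z),A(z,I))$. By~\eqref{eq:equivariant},
\begin{equation}\label{eq:T}
\theta\circ T=f\cdot\theta\quad\text{on }\Pi_{D,N}.
\end{equation}

\subsubsection*{Injectivity}
Suppose two patches in $\Pi_{D,N}$ have the same image. Represent the first by $(z_1,I_1)$, where $I_1=[a_1,b_1]$ and $0\in[a_1+D,b_1-D]$, and set $I'=A(z_1,I_1)$. Using~\eqref{eq:translate} to move along an orbit, represent the second by a pair $(z_2,I_2)$ with $A(z_2,I_2)=I'$.

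Equality of the image patches means that $f(z_2)\in U(f(z_1),I')$. By Lemma~\ref{lem:transport}, this set is $f(U(z_1,I_1))$. Thus $z_2$ agrees with $z_1$ on $I_1$, and by rigidity on $[a_1-D,b_1+D]$. Lemma~\ref{lem:local} gives $A(z_2,\cdot)=A(z_1,\cdot)$ on $I_1$. Since $A(z_2,\cdot)$ is strictly increasing, it follows that $I_2=I_1$. The two patches are therefore equal, and $T$ is injective.

\subsubsection*{Almost invariance}
Fix $w$ and $x\in[w]$. The square of parameters $(a,b)$ splits into finitely many rectangles on each of which the image word is constant and $T$ has the form
$$
(a,b)\longmapsto(A(x,a)-s,\ A(x,b)-s)
$$
for a constant $s$. The Jacobian is $J(x+a)J(x+b)\geq(1-\varepsilon)^2$. Moreover, by~\eqref{eq:derivative},
$$
\bigl|A(x,b)-A(x,a)-(b-a)\bigr|\leq\Delta_f(N)+\Lambda L.
$$
Since $T$ is injective, every Borel set $E\subseteq\Pi_{D,N}$ satisfies
$$
P_N(TE)\geq(1-\varepsilon)^2e^{-2h_X(N)(\Delta_f(N)+\Lambda L)}P_N(E).
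$$
The exponential factor tends to $1$ by hypothesis. Hence $P_N(TE)\geq(1-3\varepsilon)P_N(E)$ for large $N$.

Let $\nu_N$ be the image of $P_N$ under $\theta$. Given $S\subseteq\CS$, take $E=\Pi_{D,N}\cap\theta^{-1}(S)$. By~\eqref{eq:T} and Lemma~\ref{lem:count}, for all large $N$ and all $S$,
$$
\nu_N(fS)\geq P_N(TE)\geq\nu_N(S)-4\varepsilon.
$$
The measures $\nu_N$ do not depend on $f$, so one $N$ serves for any finite subset of $G$. Lemmas~\ref{lem:reiter} and~\ref{lem:finite} show that $G$ is amenable. This proves Proposition~\ref{prop:distortion}, and with it Theorem~\ref{thm:counting}. \hfill$\square$

\begin{thebibliography}{9}

\bibitem{BCE} M. Boyle, T. M. Carlsen, and S. Eilers. Flow equivalence and isotopy for subshifts. \emph{Dyn. Syst.} \textbf{32} (2017), with a corrigendum in the same volume.

\bibitem{BC} M. Boyle and S. Chuysurichay. The mapping class group of a shift of finite type. \emph{J. Mod. Dyn.} \textbf{13} (2018).

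\bibitem{CK} V. Cyr and B. Kra. The automorphism group of a minimal shift of stretched exponential growth. \emph{J. Mod. Dyn.} \textbf{10} (2016).

\bibitem{EM} B. Espinoza and A. Maass. On the automorphism group of minimal $\mathcal{S}$-adic subshifts of finite alphabet rank. \emph{Ergodic Theory Dynam. Systems} \textbf{42} (2022).

\bibitem{FT} J. Frisch and O. Tamuz. Characteristic measures of symbolic dynamical systems. \emph{Ergodic Theory Dynam. Systems} \textbf{42} (2022).

\bibitem{KKW} S. Kalikow, Y. Katznelson, and B. Weiss. Finitarily deterministic generators for zero entropy systems. \emph{Israel J. Math.} \textbf{79} (1992).

\bibitem{Kw} J. Kwapisz. Topological friction in aperiodic minimal $\R^m$-actions. \emph{Fund. Math.} \textbf{207} (2010).

\bibitem{PS} W. Parry and D. Sullivan. A topological invariant of flows on $1$-dimensional spaces. \emph{Topology} \textbf{14} (1975).

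\bibitem{SY} S. Schmieding and K. Yang. The mapping class group of a minimal subshift. \emph{Colloq. Math.} \textbf{163} (2021); arXiv:1810.08847.

\end{thebibliography}

\end{document}
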